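\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{observation}[theorem]{Observation}

\title{Paths of equal length and uniquely cycle-saturated graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is \emph{uniquely $C_t$-saturated} if it has no $t$-cycle and adding any missing edge creates exactly one. Wenger and West conjectured that for $t\ge6$ no such graph has $t$ or more vertices. We prove the following:
(1) For large $k$, every connected graph with minimum degree at least $3$ that contains a path of length $k$ and an even cycle of length at most $2k$ has two paths of length $k$ with the same endpoints.
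(2) For large $t$, the conjecture holds for graphs with minimum degree at least $3$, and hence for $3$-connected graphs.
(3) For every $t\ge6$, it holds for graphs with exactly $t$ vertices.
The full conjecture remains open.
\end{abstract}

\section{Introduction}

A graph $G$ is \emph{uniquely $C_t$-saturated} if it has no cycle of length $t$ and joining any two nonadjacent vertices creates exactly one such cycle. Complete graphs on fewer than $t$ vertices qualify vacuously, so $G$ is called \emph{nontrivial} when it has at least $t$ vertices. Cooper, Lenz, LeSaulnier, Wenger, and West~\cite{CLLWW} noted that the examples for $t=3$ are the stars and the Moore graphs of diameter $2$, and they showed that only ten graphs occur for $t=4$.

Wenger and West~\cite{WW} identified the nontrivial examples for $t=5$ as the friendship graphs. They ruled out $t=6$ and $t=7$, announced the same for $t=8$, and showed that each $t\ge6$ admits only finitely many examples. They conjectured that there are no nontrivial examples for any $t\ge6$. Khan~\cite{Khan} recently settled $t=9$ with the help of a computer. These nonexistence proofs treat one value of $t$ at a time, by excluding each possible length of a short even cycle.

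A uniquely $C_t$-saturated graph has at most one path of length $t-1$ between any two vertices. The same kind of uniqueness appears in Kotzig's conjecture that for $k\ge3$ no graph with at least two vertices has exactly one path of length $k$ between every two vertices. Bondy~\cite{Bondy} surveyed that problem, and Kostochka~\cite{Kos} verified it for $k\le20$.

Paths of length $k$ can be determined by their endpoints for two simple reasons: the graph may have no such paths, or its cycles may all be longer than $2k$. Our main result shows that, with minimum degree at least $3$, these are the only reasons, apart from the possible presence of short odd cycles. It uses no saturation hypothesis.

\begin{theorem}\label{thm:main}
Let $k$ be sufficiently large, and let $G$ be a connected graph with minimum degree at least $3$. If $G$ contains a path of length $k$ and an even cycle of length at most $2k$, then $G$ has two distinct paths of length $k$ with the same endpoints.
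\end{theorem}

The degree bound is sharp, as shown by whichever of $C_{k+1}$ and $C_{k+2}$ is even. The bound $2k$ is sharp, as shown by cubic graphs of girth $2k+2$.

Wenger and West~\cite[Lemma 2.10]{WW} proved that for $t\ge6$ every nontrivial uniquely $C_t$-saturated graph has an even cycle of length at most $2t-6$. Such a graph is connected and has a path of length $t-1$, so Theorem~\ref{thm:main} applies with $k=t-1$.

\begin{corollary}\label{cor:WW}
For all sufficiently large $t$, no nontrivial uniquely $C_t$-saturated graph has minimum degree at least $3$. In particular, none is $3$-connected.
\end{corollary}

Minimum degree $3$ forces an even cycle of logarithmic length in every component (Corollary~\ref{cor:short}), which gives a second consequence.

\begin{corollary}\label{cor:log}
Let $n$ be sufficiently large, and let $G$ be an $n$-vertex graph with minimum degree at least $3$ whose longest path has length $L$. For every $k$ with $5\log_2n\le k\le L$, some two vertices of $G$ are joined by two paths of length $k$.
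\end{corollary}

Cubic graphs of logarithmic girth~\cite{ES} show that this range is optimal up to the constant $5$. We also settle the smallest nontrivial order, with no condition on degrees and for every $t\ge6$.

\begin{theorem}\label{thm:ham}
For $t\ge6$, no uniquely $C_t$-saturated graph has exactly $t$ vertices.
\end{theorem}

Section~\ref{sec:lemmas} collects structural lemmas, and Section~\ref{sec:ham} proves Theorem~\ref{thm:ham}. The proof of Theorem~\ref{thm:main} depends on the length $L$ of a longest path. Section~\ref{sec:near} treats $L\le k+k^{1/5}$, and Section~\ref{sec:far} treats all larger $L$.

These results do not prove the whole conjecture of Wenger and West. For large $t$, a counterexample must have more than $t$ vertices and a vertex of degree at most $2$, and our method does not exclude such graphs. The threshold in Theorem~\ref{thm:main} is also very large, and we expect that it is unnecessary.

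\begin{conjecture}
Theorem~\ref{thm:main} holds for every $k\ge2$.
\end{conjecture}

\section{Structural lemmas}\label{sec:lemmas}

All graphs are finite and simple. The \emph{length} of a path is its number of edges. When a path $\langle x_0,\ldots,x_\ell\rangle$ is directed, $x_0$ is its \emph{tail} and $x_\ell$ is its \emph{head}. A set of vertices is \emph{connected} if it induces a connected subgraph. A graph is \emph{$k$-unique} if no two distinct paths of length $k$ have the same endpoints.

Our first lemma transfers uniqueness to longer paths and cycles.

\begin{lemma}\label{lem:trim}
The following hold in a $k$-unique graph.
\begin{enumerate}
\item[(a)] Distinct directed paths of length $\ell\ge k$ with the same first $\ell-k+1$ vertices have distinct heads.
\item[(b)] Distinct paths of length at least $k$, formed by inserting middle parts of length at most $k$ between a fixed initial path and a fixed final path, have distinct lengths. (The fixed paths may be single vertices.)
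\item[(c)] For $h\ge1$, distinct cycles of length $k+h$ share no path of length $h$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (a) or (b) fails for two paths of length $\ell$, then deleting the same $\ell-k$ edges from the common ends of both leaves two distinct paths of length $k$ with the same endpoints. For (c), delete the edges and internal vertices of the shared path from both cycles.
\end{proof}

Next we consider even cycles. Among three internally disjoint paths with the same endpoints, two have lengths of the same parity. This yields the following.

\begin{observation}\label{obs:theta}
If two disjoint connected sets are joined by three edges, then their union contains an even cycle. A graph with two cycles that share an edge also contains an even cycle.
\end{observation}

The first assertion of the next lemma comes from~\cite[Lemma 2.6]{WW}.

\begin{lemma}\label{lem:even}
Let $k\ge4$, and let $Y$ be an even cycle of length at most $2k$ in a connected $k$-unique graph $G$. Every path that meets $Y$ exactly in its first vertex has length less than $k$. Every path avoiding $Y$ has length less than $2k$, and every path in $G$ has at most $5k^2$ vertices.
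\end{lemma}

\begin{proof}
Let $Y$ have length $2m$. A path of length $k-m$ leaving $Y$ extends along either half of $Y$, giving two paths of length $k$ with the same endpoints. This proves the first assertion. Given a path $S$ avoiding $Y$, follow a shortest path from $Y$ to $S$ and continue along the longer part of $S$; this proves the second. Any path has at most $2k$ vertices on $Y$ and at most $2k+1$ pieces off $Y$, so it has at most $2k+2k(2k+1)\le5k^2$ vertices.
\end{proof}

\begin{lemma}\label{lem:cactus}
In a connected graph with no even cycle, at least a quarter of the vertices have degree at most $2$.
\end{lemma}

\begin{proof}
We may assume that the graph has an edge. Let $n_1$, $n_2$, and $n_3$ count the vertices of degree $1$, degree $2$, and degree at least $3$. The cycles are edge-disjoint by Observation~\ref{obs:theta}, so their number is $c=|E|-|V|+1$. Hence
\[
n_3\le\sum_{d(v)\ge3}(d(v)-2)=2c-2+n_1.
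\]
A vertex of degree $d\ge3$ lies on at most $\lfloor d/2\rfloor\le d-2$ cycles. Thus $3c\le n_2+2c-2+n_1$, so $c\le n_1+n_2$ and $n_3\le3(n_1+n_2)$.
\end{proof}

\begin{corollary}\label{cor:short}
A connected graph with at most $n$ vertices and minimum degree at least $3$ has an even cycle of length at most $4\log_{4/3}n+4$.
\end{corollary}

\begin{proof}
Let $\rho=\lfloor\log_{4/3}n\rfloor+1$, and let $B_i$ be the ball of radius $i$ about a fixed vertex. If $B_\rho$ contains no even cycle, then Lemma~\ref{lem:cactus} gives $|B_{i-1}|\le\frac34|B_i|$ for $i\le\rho$, so $|B_\rho|>n$. Hence $B_\rho$ contains an even cycle. Relative to a breadth-first tree of $B_\rho$, either some fundamental cycle is even, or two odd fundamental cycles share an edge and their symmetric difference is an even cycle. In both cases the length is at most $4\rho$.
\end{proof}

Our main tool is the rotation of P\'osa~\cite{Posa} and Thomason~\cite{Thomason}. Let $Q=\langle x_0,\ldots,x_\ell\rangle$. A neighbor $x_i$ of $x_\ell$ with $i\le\ell-2$ is a \emph{pivot} of $Q$. The \emph{rotation} at $x_i$ produces the path
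\[
\langle x_0,\ldots,x_i,x_\ell,x_{\ell-1},\ldots,x_{i+1}\rangle,
\]
and a second rotation at $x_i$ restores $Q$. The \emph{rotation graph} on a family of directed paths joins two members when they differ by a rotation. For spanning paths, the next lemma is close to Hendry's work~\cite{Hendry} on graphs that are uniquely Hamiltonian-connected from a vertex, and we do not claim the idea as new.

\begin{lemma}\label{lem:forest}
The rotation graph on a family of directed paths with distinct heads is a forest.
\end{lemma}

\begin{proof}
Suppose that it has a cycle. The paths on this cycle have the same tail and the same length. Let $v$ be the last vertex of their longest common initial segment, and color each path by the vertex following $v$. At least two colors occur. For any color $y$ that occurs, the cycle therefore has at least two edges joining a path of color $y$ to a path $Q$ of another color. Such an edge is the rotation of $Q$ at $v$, so $Q$ has head $y$. This determines $Q$ and hence determines the edge, a contradiction.
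\end{proof}

\begin{lemma}\label{lem:longcycle}
A $k$-unique graph with minimum degree at least $3$ and a path of length $k$ has a cycle of length at least $k+2$.
\end{lemma}

\begin{proof}
Fix a longest path, of length $L$, and consider all longest paths having the same first $L-k+1$ vertices as it. By Lemmas~\ref{lem:trim}(a) and~\ref{lem:forest}, some member $\langle x_0,\ldots,x_L\rangle$ has degree at most $1$ in the rotation graph on this family. All neighbors of $x_L$ lie on this path, so it has at least two pivots. A rotation at $x_i$ with $i\ge L-k$ stays in the family. Thus some pivot $x_i$ has $i<L-k$, and it closes a cycle of length $L-i+1\ge k+2$.
\end{proof}

\section{Uniquely $C_t$-saturated graphs with $t$ vertices}\label{sec:ham}

For graphs of order $t$, Lemma~\ref{lem:forest} produces several vertices of degree $2$. We show that they cannot coexist.

\begin{proof}[Proof of Theorem~\ref{thm:ham}]
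Let $G$ be a counterexample. Nonadjacent vertices are joined by exactly one spanning path, and adjacent vertices by none. In particular, $G$ is connected and not complete. A vertex $u$ of degree $1$ would be an endpoint of every spanning path. Then $G-u$ would be complete, and $(t-3)!$ spanning paths would join $u$ to each nonneighbor. Hence $G$ has minimum degree at least $2$.

Let $D$ be the set of vertices of degree $2$. If $x$ has a nonneighbor, then the spanning paths with tail $x$ form a forest under rotation, and the path with head $y$ has degree $d(y)-1\ge1$. This forest has at least two leaves, so $x$ has two nonneighbors in $D$. Thus $D$ is nonempty, and taking $x\in D$ yields $|D|\ge3$.

Let $y\in D$ have neighbors $a$ and $b$. No spanning path joins $a$ to $b$, so they are adjacent. Suppose that some vertex $x$ is adjacent to neither. The spanning paths from $x$ to $a$ and to $b$ end with $b,y,a$ and $a,y,b$, respectively. Exchanging the last two vertices in each gives two spanning paths from $x$ to $y$. Hence every vertex is adjacent to $a$ or $b$.

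If $y,z\in D$ are adjacent, then they lie in a triangle, and every spanning path has $y$ or $z$ as an endpoint. Then $G-\{y,z\}$ is complete, and $(t-4)!\ge2$ spanning paths join $y$ to each nonneighbor. Thus $D$ is independent. By the previous paragraph, any two vertices of $D$ have a common neighbor. They cannot have two, since we could then reverse the interior of the spanning path joining them. The neighborhoods of the vertices of $D$ are therefore distinct, pairwise intersecting pairs. This leaves two cases.

\smallskip
{\bf Case 1:} {\it $D=\{y_1,\ldots,y_m\}$ and $N(y_i)=\{a,b_i\}$ for all $i$.}
At most two vertices of $D$ are internal to any spanning path. The spanning path from $y_1$ to $b_2$ shows that $m=3$. Now every spanning path has an endpoint in $D$, so $G-D$ is complete. Hence there are spanning paths of both forms $\langle y_1,a,y_3,b_3,\ldots,b_2,y_2\rangle$ and $\langle y_1,b_1,\ldots,b_3,y_3,a,y_2\rangle$, a contradiction.

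\smallskip
{\bf Case 2:} {\it $|D|=3$, and the edges incident to $D$ form a $6$-cycle $Y$.}
Since $G$ has no spanning cycle, some vertex $x$ lies outside $Y$. Exactly three spanning paths run from $x$ to $D$, and each ends with five edges of $Y$. The rotation using the sixth edge of $Y$ turns each into another of the three. This splits three paths into pairs, a contradiction.
\end{proof}

\section{Longest paths of length close to $k$}\label{sec:near}

In this section we show that every edge of a long cycle can be avoided by another long cycle that is almost the same. When the longest path is not much longer than $k$, two of the resulting cycles must have equal length. The main step is to close a path into a cycle while changing few edges.

\begin{lemma}\label{lem:close}
Let $0\le s<k$ and $T=\lceil3\sqrt k\,\rceil$. Let $H$ be a $k$-unique graph with no path longer than $k+s$, and let $Q_0$ be a directed path in $H$ of length at least $k+1$. Suppose that the head $z_0$ of $Q_0$ has degree at least $2$, and that all vertices other than the endpoints of $Q_0$ have degree at least $3$. Then $H$ has a cycle of length at least $k+1$ that omits at most $4T(s+1)+s$ edges of $Q_0$.
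\end{lemma}

\begin{proof}
Suppose not. We consider only paths of length at least $k$ having the same tail as $Q_0$. The \emph{defect} of such a path is the number of edges of $Q_0$ that it omits. A rotation increases the defect by at most $1$.

Let $\langle x_0,\ldots,x_\ell\rangle$ have defect at most $4T(s+1)$. A pivot $x_i$ with $i\le\ell-k$ would close a cycle of length at least $k+1$ omitting at most $4T(s+1)+s$ edges of $Q_0$. Hence every rotation of this path preserves its first $\ell-k+2$ vertices.

For a path $Q$ of length $\ell$ and defect at most $(4s+3)T$, let $B(Q)$ be the set of paths obtained from $Q$ by at most $T$ rotations. They have the same vertex set as $Q$ and the same first $\ell-k+2$ vertices. By Lemma~\ref{lem:trim}(a), their heads are distinct. Call $Q$ \emph{rich} if $|B(Q)|>T$.

If $Q$ is not rich, then $B(Q)$ is closed under rotation. By Lemma~\ref{lem:forest} its rotation graph is a tree, so its members have $2|B(Q)|-2$ pivots in total. Each head has at least two neighbors other than its predecessor, except that $z_0$ may have only one. Every such neighbor is a pivot or lies off the path. An \emph{extension} is a path formed by appending one vertex to a member of $B(Q)$. We have shown the following.
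\begin{quote}
$(*)$ If $Q$ is not rich, then $B(Q)$ has an extension. It has at least two extensions unless one of its members has head $z_0$.
\end{quote}

Choose the largest $\ell\ge k+1$ such that some path $Q$ of length $\ell$ has defect at most $4T(\ell-k)$. This is possible because $Q_0$ has defect $0$. Put $\lambda=4T(\ell-k)\le4sT$. Every path of length $\ell$ and defect at most $\lambda+3T$ is rich, since otherwise $(*)$ gives a path of length $\ell+1$ and defect at most $\lambda+4T$. In particular, $Q$ is rich.

Let $U=V(Q)$, so that $|U|\le2k$. Choose $T$ members of $B(Q)$, with heads $z_1,\ldots,z_T$, and delete these heads to obtain paths $R_1,\ldots,R_T$. Each $R_i$ has length $\ell-1\ge k$, vertex set $U-\{z_i\}$, and defect at most $\lambda+T+1$. The sets $B(R_i)$ are disjoint, and all their members have the same first $\ell-k+1$ vertices as $Q$. By Lemma~\ref{lem:trim}(a), the heads of all these members are distinct vertices of $U$. Thus at most $2k/T$ of the paths $R_i$ are rich, and at most one set $B(R_i)$ has a member with head $z_0$.

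For every other index $i$, the set $B(R_i)$ has two extensions by $(*)$. They have distinct heads by Lemma~\ref{lem:trim}(a), so one of them, say $Q_i'$, does not end at $z_i$. Its head therefore lies outside $U$. The path $Q_i'$ has length $\ell$ and defect at most $\lambda+2T+1$, so it is rich. Consequently, at least $T$ members of $B(Q_i')$ have heads in $U$.

The sets $B(Q_i')$ are disjoint, because $V(Q_i')\cap U=U-\{z_i\}$. All their members have length $\ell$ and the same first $\ell-k+1$ vertices, so again all the heads are distinct. Hence there are at most $2k/T$ such indices $i$. Altogether $T\le4k/T+1$, which is false for $T\ge3\sqrt k$.
\end{proof}

\begin{lemma}\label{lem:near}
For sufficiently large $k$, there is no $k$-unique graph with minimum degree at least $3$ whose longest path has length between $k$ and $k+k^{1/5}$.
\end{lemma}

\begin{proof}
Let $G$ be such a graph, with longest path of length $k+s$. Lemma~\ref{lem:longcycle} gives a cycle $Z$ of length at least $k+2$. With $T$ as in Lemma~\ref{lem:close}, put $M=4T(s+1)+s+1=O(k^{7/10})$.

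For each edge $e$ of $Z$, apply Lemma~\ref{lem:close} to the path $Z-e$ in $G-e$. We obtain a cycle $Z_e$ of length at least $k+1$ that omits $e$ and omits at most $M$ edges of $Z$ in all. One cycle can serve for at most $M$ choices of $e$, so there are at least $k/M$ distinct cycles $Z_e$. Their lengths lie between $k+1$ and $k+s+1$. Since $k/M>s+1$, two of them have the same length $k+h$, where $1\le h\le s+1$.

The edges of $Z$ common to these two cycles form at most $2M$ paths, with at least $k-2M$ edges in total. One of these paths has length at least $k/(2M)-1\ge s+1$. This contradicts Lemma~\ref{lem:trim}(c).
\end{proof}

\section{Longest paths of length well above $k$}\label{sec:far}

Throughout this section, $G$ is a connected $k$-unique graph with minimum degree at least $3$, and $L$ is the length of its longest path. The plan is to spend the surplus $L-k$ on repeated changes to a longest path, until we have more paths than $k$-uniqueness permits. We first show that the process cannot be blocked at both ends of a path.

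Let $w$ be a positive integer such that
\begin{equation}\label{eq:w}
k\ge20w\qquad\text{and}\qquad L\ge k+20w.
\end{equation}
A path is \emph{long} if its length is at least $L-w$. A \emph{pocket} at an endpoint $x$ of a long path $R$ is a connected set that is disjoint from $R$ and contains a neighbor of $x$. We fix one such neighbor and call it the \emph{entry}.

\begin{lemma}\label{lem:pocket}
Let $K$ be a pocket of a long path $R$.
\begin{enumerate}
\item[(a)] Paths in $K$ starting at the entry have length less than $w$, and all paths in $K$ have length less than $2w$.
\item[(b)] $K$ contains no even cycle.
\item[(c)] If more than $5\sqrt w$ edges join $K$ to a subpath $J$ of $R$ of length at most $2w$, then more than half of them meet one vertex of $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
A path in $K$ starting at the entry extends $R$, so its length is less than $w$. Given any path in $K$, we can reach it from the entry and then follow at least half of it. This proves (a). An even cycle in $K$ would have length at most $2w$. Following $R$ and then a shortest path in $K$ from the entry to this cycle contradicts Lemma~\ref{lem:even}. This proves (b).

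For (c), let there be $m$ edges, and suppose that no vertex of $J$ meets more than half of them. Then at least $m^2/4$ pairs of these edges have distinct endpoints on $J$. For each pair, replace the part of $R$ between the two endpoints with a detour that uses the two edges and a path in $K$. The resulting paths are distinct and have length at least $L-3w\ge k$. They differ only between the ends of $J$, where each has length at most $5w$. By Lemma~\ref{lem:trim}(b), $m^2/4\le5w$, so $m<5\sqrt w$.
\end{proof}

\begin{lemma}\label{lem:hubs}
Let $K$ and $K'$ be disjoint pockets at opposite ends of a long path $R$. If some vertex of $R$ has more than $2\sqrt w$ neighbors in $K$, then no vertex of $R$ has more than $2\sqrt w$ neighbors in $K'$.
\end{lemma}

\begin{proof}
Write $R=\langle x_0,\ldots,x_\ell\rangle$, with $K$ at $x_\ell$ and $K'$ at $x_0$. Note that $\ell\ge k+19w$. Suppose that $x_a$ and $x_b$ have more than $2\sqrt w$ neighbors in $K$ and $K'$, respectively. By Observation~\ref{obs:theta} and Lemma~\ref{lem:pocket}, the set $K\cup\{x_a\}$ contains an even cycle through $x_a$ of length at most $2w+1$. Lemma~\ref{lem:even} now gives $a<k$. Symmetrically, $K'\cup\{x_b\}$ contains such a cycle $Y$ through $x_b$, and $\ell-b<k$. Hence $b>19w$.

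For each neighbor $u$ of $x_a$ in $K$, fix a path $M_u$ in $K$ between $u$ and the entry. Define $M_v'$ in the same way for each neighbor $v$ of $x_b$ in $K'$. We associate a path with each pair $(u,v)$.

\smallskip
{\bf Case 1:} {\it $b\le a$.}
Take the path
\[
x_{b-1},\ldots,x_0,\ M_v',\ x_b,\ldots,x_a,\ M_u,\ x_\ell,\ldots,x_{a+1}.
\]
The part that varies runs from $x_0$ to $x_\ell$ and has length at most $a-b+2w+2<k$.

\smallskip
{\bf Case 2:} {\it $a<b$.}
Take the path
\[
x_{b-1},\ldots,x_a,\ M_u,\ x_\ell,\ldots,x_b,\ M_v',\ x_0,\ldots,x_{a-1},
\]
where the last segment is empty if $a=0$. The part that varies runs from $x_a$ to the entry of $K'$ and has length at most $\ell-b+2w+1$. To bound this, leave $Y$ at $x_b$, follow $R$ to $x_\ell$, pass through $K$ to $x_a$, and continue along $R$ to whichever of $x_0$ and $x_{b-1}$ is farther. This path has length at least $\ell-b+9w$, and so $\ell-b+9w<k$ by Lemma~\ref{lem:even}. Again the part that varies has length less than $k$.

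\smallskip
In each case we have more than $4w$ distinct paths, all of length at least $\ell$. Since $M_u$ and $M_v'$ have length less than $w$, fewer than $2w$ lengths occur. This contradicts Lemma~\ref{lem:trim}(b).
\end{proof}

We now describe the process. It begins by cutting a path into intervals, a device also used to find cycles in Hamiltonian graphs of minimum degree $3$ (see, for example,~\cite{BGS}). Fix integers $r\ge1$ and $q\ge40$ such that $w=8qr$ satisfies~\eqref{eq:w}. Split a longest path $P$ into consecutive subpaths $I_1,\ldots,I_N$, called \emph{intervals}, each with between $q$ and $2q$ vertices.

The \emph{depth} of a vertex is its distance from $V(P)$. Join each vertex off $P$ to one neighbor of smaller depth, forming a forest rooted at the vertices of $P$. Let $F_i$ be the tree consisting of $I_i$ and the components of this forest rooted in $I_i$. The \emph{cells} $V_i=V(F_i)$ partition $V(G)$. An \emph{exit} is an edge that joins two different cells and is not in $P$.

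We define \emph{routes} of order $j$ for $0\le j\le r$, each being a path with a set of \emph{spent} cells. The route of order $0$ is $P$, with no cell spent. A route $Q$ of order $j$ will have the following properties.
\begin{enumerate}
\item[(R1)] $Q$ meets each cell $V_i$ in one nonempty subpath. This subpath lies in $F_i$, and it equals $I_i$ if $V_i$ is unspent.
\item[(R2)] Exactly $2j$ cells are spent. The cells containing the endpoints of $Q$, called its \emph{end cells}, are distinct and unspent.
\item[(R3)] If $V_i$ and $V_{i+1}$ are unspent, then $Q$ contains the edge of $P$ between them.
\item[(R4)] $Q$ has length at least $L-4qj$, and its exits are the $j$ exits used to build it.
\end{enumerate}

A cell $V_h$ is \emph{available} if $1<h<N$ and none of $V_{h-1},V_h,V_{h+1}$ is spent or is an end cell. When $j<r$, at most $3(2j+2)+2\le8r$ cells are unavailable.

Suppose that $j<r$ and that an exit $uy$ joins a vertex $u$ of an end cell $V_i$ to a vertex $y$ of an available cell $V_h$. Direct $Q$ toward $V_i$, and write it as the concatenation $A,I_h,B,I_i$. By (R3), the path $B$ begins with $I_{h-1}$ or $I_{h+1}$. Form a new path as follows. Traverse $A$, enter $V_h$ as before, and follow $F_h$ to $y$. Cross to $u$, follow $F_i$ to the vertex at which $Q$ entered $V_i$, and traverse $B$ backward. Declare $V_h$ and $V_i$ spent. This is a route of order $j+1$. Properties (R1)--(R4) persist, since only vertices of $I_h$ and $I_i$ are lost, and the only edge between cells that is lost is the edge of $P$ from $I_h$ to $B$.

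The \emph{core} of a route is obtained by deleting the intervals in its two end cells. It has length at least $L-4qr-4q\ge L-w$, and the end cells are disjoint pockets at its two ends. By Lemma~\ref{lem:pocket}(a), both endpoints of any exit of an end cell have depth at most $w$. It follows that a route meets each cell in a path of length at most $2q+w\le2w$. By Lemmas~\ref{lem:cactus} and~\ref{lem:pocket}(b), at least $q/4$ edges leave each end cell. At most two of them lie in $P$, so each end cell has at least $q/5$ exits.

Routes of order $1$ already suffice for a linear bound on $L$.

\begin{lemma}\label{lem:linear}
If $k$ is sufficiently large and $G$ has an even cycle of length at most $2k$, then $L\le20k$.
\end{lemma}

\begin{proof}
Suppose that $L>20k$. Take $r=1$ and $q=\lfloor k/200\rfloor$, so that~\eqref{eq:w} holds. By Lemma~\ref{lem:even}, $N\le5k^2/q=O(k)$.

Consider a subgraph consisting of at most eight intervals, the edges of $P$ between them, at most six exits between their cells with endpoints of depth at most $w$, and the forest paths from these endpoints to $P$. It has at most $16q+12w\le k$ vertices. Deleting the intervals from $P$ leaves at most nine paths with more than $19k$ vertices in total. One of these has length at least $2k$ and avoids the subgraph. By Lemma~\ref{lem:even}, no such subgraph contains an even cycle.

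In particular, Observation~\ref{obs:theta} shows that at most two exits join an end cell to any one cell. Thus every end cell of a route has exits to at least $q/10$ cells. At least $q/10-3$ indices $h$ with $3\le h\le N-2$ therefore admit an exit from $V_N$ to $V_h$. For each of them, $V_{h+1}$ is an end cell of a route of order $1$, so it has exits to at least $q/10-1$ cells other than $V_N$.

For large $k$ we have $(q/10-3)(q/10-1)>3N$. Hence some cell $V_g$ with $g\ne N$ receives an exit from $V_{h+1}$ for four such indices $h$. Keep three of them that differ from $g$. Form a subgraph as above from $I_N$, $I_g$, the intervals $I_h$ and $I_{h+1}$ for these three indices, and the six corresponding exits. Its part inside $V_g$ and its part outside $V_g$ are both connected, and three edges join them. It therefore contains an even cycle, a contradiction.
\end{proof}

To go further, we need many choices at every step.

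\begin{lemma}\label{lem:continue}
Let $q$ be sufficiently large in terms of $r$. Given a route of order less than $r$, select $\lceil q/5\rceil$ exits for each of its end cells. For one of the two end cells, at least $q/10$ of the selected exits lead to available cells.
\end{lemma}

\begin{proof}
Suppose not. Let $R$ be the core, let $V_i$ and $V_{i'}$ be the end cells, and put $m=q/(80r)$. Then $V_i$ has at least $m$ exits to a single cell $V_h$, and $V_{i'}$ has at least $m$ exits to a single cell $V_{h'}$. Neither $V_h$ nor $V_{h'}$ is an end cell, since otherwise $V_i\cup V_{i'}$ would be a pocket containing an even cycle. Thus $V_h$ meets $R$ in a nonempty subpath $J$ of length at most $2w$, and $V_{h'}$ meets $R$ in such a subpath $J'$.

Every component of $G[V_h]-V(J)$ has an edge to $J$. It has at most two edges to $V_i$, by Observation~\ref{obs:theta} and Lemma~\ref{lem:pocket}(b). Let $K$ consist of $V_i$ and the components adjacent to $V_i$, and define $K'$ from $V_{i'}$ and $V_{h'}$ in the same way. If $h=h'$, divide the components adjacent to both end cells as evenly as possible between $K$ and $K'$. Now $K$ and $K'$ are disjoint pockets at opposite ends of $R$.

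Suppose that $d$ edges join $V_i$ to $J$ and that $c$ components are adjacent to $V_i$. Then $d+2c\ge m$, and at least $d+\lfloor c/2\rfloor\ge m/4-1$ edges join $K$ to $J$. The same bound holds for $K'$ and $J'$. For large $q$ we have $m/4-1>5\sqrt{8qr}=5\sqrt w$. By Lemma~\ref{lem:pocket}(c), some vertex of $R$ has more than $2\sqrt w$ neighbors in $K$, and likewise for $K'$. This contradicts Lemma~\ref{lem:hubs}.
\end{proof}

\begin{lemma}\label{lem:far}
If $k$ is sufficiently large and $G$ has an even cycle of length at most $2k$, then $L\le k+k^{1/5}$.
\end{lemma}

\begin{proof}
Suppose that $L>k+k^{1/5}$. By Lemma~\ref{lem:linear}, $L\le20k$. Take $r=300$ and $q=\lfloor k^{1/6}\rfloor$, so that~\eqref{eq:w} holds for large $k$. For each cell that is an end cell of some route, select $\lceil q/5\rceil$ of its exits once and for all. Let $U$ consist of $V(P)$ and the vertices of the forest paths from the endpoints of all selected exits to $P$. At most $L+1$ exits are selected, so
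\[
|U|\le(L+1)(2w+1)\le k^2.
\]

Build routes of order $r$ using only selected exits, working at each step from an end cell supplied by Lemma~\ref{lem:continue}. This yields at least $(q/10)^r$ distinct sequences of exits. By (R4), the final path determines the set of exits used. We therefore obtain at least $(q/10)^r/r!=\Omega(k^{50})$ distinct paths. All lie in $U$ and have length between $k$ and $20k$.

On the other hand, $k$-uniqueness implies that a path of length $\ell$ in this range is determined by $\ell$ and its vertices in positions
\[
0,\ k,\ 2k,\ \ldots,\ \lfloor\ell/k\rfloor k,\qquad\ell-k,\qquad\ell.
\]
There are at most $23$ such positions. Hence $U$ contains at most $20k\,|U|^{23}\le20k^{47}$ such paths, a contradiction for large $k$.
\end{proof}

A counterexample to Theorem~\ref{thm:main} would be $k$-unique and satisfy $L\ge k$. Lemma~\ref{lem:far} then gives $L\le k+k^{1/5}$, which Lemma~\ref{lem:near} forbids. This proves Theorem~\ref{thm:main} and with it Corollary~\ref{cor:WW}. For Corollary~\ref{cor:log}, apply the theorem to a component containing a longest path, using Corollary~\ref{cor:short} and the inequality $4\log_{4/3}n+4\le10\log_2n$ for large $n$.

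\end{document}
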